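\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{notation}[equation]{Notation}
\newtheorem{example}[equation]{Example}
\theoremstyle{remark}
\newtheorem{remarks}[equation]{Remarks}

\newcommand{\kk}{\Bbbk}
\newcommand{\KK}{\mathbb K}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\sD}{\mathcal D}
\newcommand{\sE}{\mathcal E}
\newcommand{\sT}{\mathcal T}
\newcommand{\wh}{\widehat}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Aut}{Aut}
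\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\res}{res}
\newcommand{\Els}{\Ext^1_{\mathrm{ls}}}
\newcommand{\Hc}{\Hom_{\mathrm{cts}}}

\begin{document}
\title{The inverse Galois problem over the quantum plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Every finite group is known to be a Galois group over the skew function field $\CC(x)(y;\sigma)$ when $\sigma$ has finite order. This paper decides the inverse Galois problem for all the remaining M\"obius transformations $\sigma$. The answer is positive when $\sigma$ is parabolic and negative otherwise.

More precisely, let $D$ be the quotient division ring of the quantum plane at a parameter that is not a root of unity. We prove that the abelianisation of any finite Galois group over $D$ is generated by 13 elements. The bound comes from a structure theorem for the finite groups of outer automorphisms of $D$, which is proved using intersection numbers of $q$-difference modules.
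\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

An extension of division rings $L/D$ is \emph{Galois}, in the sense of E.~Artin, if $D$ is the fixed ring of the group $\Aut(L/D)$. The inverse Galois problem over $D$ asks whether every finite group is the group of such an extension. Over $\CC(y)$ the answer is yes, by the Riemann existence theorem, and a series of recent papers has carried this over to skew function fields $F(y;\sigma)$ for which the twist $\sigma$ has finite order \cite{DL,Be,BDL}.

For those rings the extensions can be built over the centre. When $\sigma$ has infinite order the centre may be just the ground field, and the question has remained open even for $F=\CC(x)$. This paper answers it for that field.

\subsection*{The main results}
Let $\kk$ be an algebraically closed field of characteristic zero, and suppose that $q\in\kk^*$ is not a root of unity. Write
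\[A_0=\kk\langle x^{\pm1},y^{\pm1}\rangle/(yx-qxy),\]
and let $D=\kk_q(x,y)$ be its quotient division ring. Thus $D=\kk(x)(y;\sigma)$ for $\sigma(x)=qx$.

\begin{theorem}\label{main1} {\rm (Section~\ref{GALOIS})}
If a finite group $G$ is a Galois group over $\kk_q(x,y)$, then $G/[G,G]$ is generated by $13$ elements, and for $p\geq7$ its Sylow $p$-subgroup is generated by $5$ elements. In particular, $(\ZZ/7)^6$ is not a Galois group over $\kk_q(x,y)$.
\end{theorem}

\begin{corollary}\label{main2} {\rm (Section~\ref{GALOIS})}
Let $\sigma$ be a $\kk$-automorphism of $\kk(x)$. The inverse Galois problem over $\kk(x)(y;\sigma)$ has a positive answer if and only if $\sigma$ has finite order or is conjugate to $x\mapsto x+1$.
\end{corollary}

By Kummer theory, the character group of $G$ embeds in the group $\Out(D)$ of $\kk$-automorphisms of $D$ modulo inner automorphisms. Most of the paper is therefore spent on the following result.

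\begin{theorem}\label{main3} {\rm (Combine Lemma~\ref{series} with Theorem~\ref{tangent-thm}.)}
Every finite subgroup $\Gamma$ of $\Out(D)$ has a series $\Gamma_0\trianglelefteq\Gamma_1\trianglelefteq\Gamma$ such that:
\begin{enumerate}
\item $\Gamma/\Gamma_1$ is cyclic;
\item $\Gamma_1/\Gamma_0$ embeds in $(\QQ/\ZZ)^4$;
\item $\Gamma_0$ embeds in the Weyl group of type $\mathsf E_8$, and its order has no prime factor greater than $5$.
\end{enumerate}
\end{theorem}

\begin{remarks}
(1) We do not determine all the Galois groups over $D$. For instance, Theorem~\ref{main1} says nothing about perfect groups. Every finite abelian group on two generators does occur (Example~\ref{kummer}), and we make no claim that the bounds $13$ and $5$ are sharp.

(2) The exponent $4$ in Theorem~\ref{main3} cannot be lowered, since the diagonal automorphisms give a copy of $(\kk^*/q^\ZZ)^2$ in $\Out(D)$.
\end{remarks}

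\subsection*{History}
Deschamps and Legrand \cite{DL} solved the inverse Galois problem over $F(y)$, with $y$ central, when $F$ is finite dimensional over a centre that contains an ample field; see also \cite{ALP}. The result closest to ours is due to Behajaina \cite{Be}. It gives a positive answer over $F(y;\sigma)$ whenever $\sigma$ has finite order and the $\sigma$-fixed part of the centre of $F$ contains an ample field. Embedding problems for twists of finite order are treated in \cite{BDL}, and Assoun \cite{As} considers twists that have finite order on each member of a filtration of $F$. None of this work applies to $\kk_q(x,y)$.

Automorphisms of $\kk_q(x,y)$ and of its completions were studied by Alev and Dumas \cite{AD} and by Artamonov and Cohn \cite{AC}. Their method of taking leading terms gives parts (1) and (2) of Theorem~\ref{main3}. The difficulty lies in part (3), which concerns automorphisms that cannot be told from inner ones by their leading terms.

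\subsection*{The proofs}
We regard a torsion module $N$ over the quantum torus as a curve on a rational surface with an anticanonical cycle. The Newton polygon of $N$ and its Jordan types at infinity define a class $c(N)$ in a lattice $\Lambda$ of signature $(1,\infty)$. This dictionary is due to Rains \cite{Ra}; see also \cite{AB}. The intersection number $c(N)\cdot c(N')$ counts the extensions of $N$ by $N'$ that split at infinity.

The central step is Theorem~\ref{intrinsic}, which describes these extensions in terms of $D$ alone. It is analogous to the invariance of Katz's index of rigidity under the Fourier transform \cite{Ka,BE}, but it applies to an arbitrary automorphism of $D$. As a result $\Gamma_0$ acts on $\Lambda$ by isometries, much as the Cremona group acts on the Picard--Manin space \cite{Ca}.

We then construct modules with prescribed behaviour at infinity by imposing triangular vanishing conditions along $q$-orbits. These are the conditions that define noncommutative blowups in \cite{VdB} and the divisor layerings of \cite[Section~4]{RSS}. They give enough positivity to place $\Gamma_0$ inside a finite Weyl group. A period map, modelled on the one in \cite{GHK}, then eliminates the factors of large rank.

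\subsection*{Organisation of the paper}
Section~\ref{BASIC} describes torsion modules at infinity, and Section~\ref{SPLIT} counts locally split extensions. The intrinsic description of these extensions is proved in Section~\ref{MODELS}. The lattice and the action on it are constructed in Section~\ref{LATTICE}, and the positivity result is in Section~\ref{EFFECTIVE}. Section~\ref{FINITE} completes the proof of Theorem~\ref{main3}, and Section~\ref{GALOIS} applies it to Galois groups.

\section{Basic results}\label{BASIC}

We keep $\kk$, $q$, $A_0$ and $D$ as in the introduction. Fix an algebraically closed field $\KK$ of infinite transcendence degree over $\kk$. Set $A=A_0\otimes_\kk\KK$, with quotient division ring $Q$. Modules are right modules unless we say otherwise.

Both $A_0$ and $A$ are simple hereditary noetherian domains of Krull dimension one. Their finitely generated projective modules are stably free, and their simple modules have only scalar endomorphisms; see \cite{MP} and \cite[Chapters~7, 9 and 12]{MR}. In particular, torsion-free modules are flat and there are no nonzero finite dimensional modules.

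A finitely generated torsion module is called \emph{holonomic}. Such modules have finite length. The functor
\[N\longmapsto N^\vee=\Ext^1_A(N,A)=\Hom_A(N,Q/A)\]
is an exact duality between right and left holonomic modules. Dualising a projective resolution of $N$ shows that, for every module $X$,
\begin{equation}\label{tor}
\Tor^A_1(X,N^\vee)\cong\Hom_A(N,X).
\end{equation}
Since $K_0(A)=\ZZ$, the localisation sequence shows that $K_1(Q)$ maps onto the Grothendieck group of holonomic modules. Thus in that group every class has the form
\begin{equation}\label{K0}
[N]=[A/aA]-[A/bA]\qquad\text{with }a,b\in A\smallsetminus\{0\}.
\end{equation}

\begin{notation}\label{rays}
A \emph{ray} is a surjective homomorphism $\nu:\ZZ^2\to\ZZ$. It defines a valuation on $A$, for which $\nu(a)$ is the minimum of $\nu$ on the Newton polygon $\Delta(a)$. Polygons are allowed to be segments or points. Choose monomials $x_\nu,y_\nu$ of the form $x^iy^j$ with
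\[y_\nu x_\nu=qx_\nu y_\nu,\qquad \nu(x_\nu)=0,\qquad \nu(y_\nu)=1.\]
When only one ray is under discussion we drop these subscripts. Write $a=\sum_iy^ia_i(x)$, and let $\overline a_\nu=a_{\nu(a)}$ be the \emph{leading coefficient}. Set $A^+=\KK[x^{\pm1}][y]\subset A$. The completion of $A$ at $\nu$ is the ring $A_\nu$ of series $\sum_{i\geq i_0}y^ia_i(x)$ with $a_i\in\KK[x^{\pm1}]$. It is torsion-free, and hence flat, over $A$.

For a holonomic module $N$, put $\wh N_\nu=N\otimes_AA_\nu$. Given $z\in\KK^*$, let $V_{\nu,z}(N)$ be the generalised kernel of $s=x+z$ on $\wh N_\nu$. A subscript $s$ denotes localisation of $\KK[x^{\pm1}]$-modules at the prime ideal $(s)$. Finally, fix a set $Z$ of representatives for $\KK^*/q^\ZZ$ and put $V_\nu(N)=\bigoplus_{z\in Z}V_{\nu,z}(N)$.
\end{notation}

The next lemma is the formal classification of Fuchsian $q$-difference modules \cite[Chapter~12]{PS}, in the form that we need.

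\begin{lemma}\label{local}
Let $N$ be a holonomic module and $\nu$ a ray.
\begin{enumerate}
\item $V_\nu(N)$ is finite dimensional and $\wh N_\nu=V_\nu(N)\otimes_{\KK[x^{\pm1}]}A_\nu$. The functors $V_{\nu,z}$ are exact, and the Jordan type of $s$ on $V_{\nu,z}(N)$ depends only on $zq^\ZZ$.
\item Let $W$ be a finitely generated $A^+$-submodule of $N$ with $WA=N$. Then, for $n\gg0$,
\[V_{\nu,z}(N)\cong(N/Wy^n)_s=(Wy^{-n}/Wy^n)_s.\]
\item $\dim V_{\nu,z}(A/aA)$ is the number of zeros of $\overline a_\nu$ in $-zq^\ZZ$, counted with multiplicity.
\end{enumerate}
\end{lemma}

\begin{proof}
Take $W$ as in (2). Each generator of $W$ is killed by an element of valuation zero, so $W/Wy$ is finite dimensional. The eigenvalues of $x$ on the layer $Wy^n/Wy^{n+1}$ are those on $W/Wy$ multiplied by $q^n$. As $y$ is a normal element of the noetherian ring $A^+$, the Artin--Rees lemma identifies $\wh N_\nu$ with $\varprojlim N/Wy^n$. Only finitely many layers have the eigenvalue $-z$, and (2) follows. For (3) we may assume that $\nu(a)=0$ and take for $W$ the image of $A^+$. Then $W/Wy=\KK[x^{\pm1}]/(\overline a_\nu)$.

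Replacing $W$ by the inverse image of the sum of all but one of the generalised eigenspaces in $W/Wy$ multiplies the omitted eigenvalue by $q$. Replacing $W$ by $Wy^{-1}$ divides every eigenvalue by $q$. We may therefore assume that all eigenvalues on $W/Wy$ lie in $-Z$. The layers now have pairwise disjoint spectra, so $\wh N_\nu$ is the space of Laurent series $\sum v_ny^n$ with $v_n\in V_\nu(N)\cong W/Wy$. This gives (1), since $A_\nu$ is flat and $V_{\nu,z}(N)y=V_{\nu,qz}(N)$.
\end{proof}

\begin{definition}\label{exponents}
An \emph{exponent} of $N$ is a pair $(\nu,z)$, with $z\in\KK^*/q^\ZZ$, such that $V_{\nu,z}(N)\neq0$. Its multiplicity is $\dim V_{\nu,z}(N)$. Put $\ell_\nu(N)=\dim V_\nu(N)$, and let $m_{\nu,z,j}(N)$ be the number of Jordan blocks of size at least $j$ in $V_{\nu,z}(N)$.
\end{definition}

By Lemma~\ref{local}(3), $\ell_\nu(A/aA)$ is the lattice length of the edge of $\Delta(a)$ on which $\nu$ is minimal. The monomial $x_\nu$ points anticlockwise along that edge. Modulo $q^\ZZ$, the product of the exponents at $\nu$ is the ratio of the coefficients of $a$ at the first and last vertices of the edge. Going once round the polygon and using \eqref{K0}, we find that every holonomic $N$ has finitely many exponents, and that
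\begin{equation}\label{abel}
\sum_\nu\ell_\nu(N)\,\nu=0\qquad\text{and}\qquad\prod_{\nu,z}z^{\dim V_{\nu,z}(N)}=1\ \text{ in }\KK^*/q^\ZZ.
\end{equation}
Thus there is a lattice polygon $\Delta(N)$, unique up to translation, with edge lengths $\ell_\nu(N)$. We use the usual intersection number of polygons, viewed as divisor classes on a toric surface:
\begin{equation}\label{mixed}
\Delta\cdot\Delta(N)=-\sum_\nu\Bigl(\min_\Delta\nu\Bigr)\ell_\nu(N).
\end{equation}

\section{Locally split extensions}\label{SPLIT}

For a holonomic module $N$, set $\wh N=\bigoplus_\nu\wh N_\nu$, where each summand has its $y_\nu$-adic topology. A \emph{lattice} in $\wh N$ is a direct sum of $\KK[[y_\nu]]$-lattices. A subspace of $\wh N$ is \emph{discrete} if its intersection with a lattice is finite dimensional, and \emph{cocompact} if its sum with a lattice has finite codimension. The same terms apply to left modules.

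\begin{lemma}\label{discrete}
If $N=A/aA$ with $a\neq0$, then $N\to\wh N$ is injective, with discrete and cocompact image.
\end{lemma}

\begin{proof}
Choose a smooth complete fan containing each $\nu$ with $\ell_\nu(N)>0$. Call a tuple of integers $h=(h_\nu)$, indexed by the rays of the fan, \emph{ample} if the inequalities $\nu\geq h_\nu$ define a lattice polygon with an edge of positive length for each of these rays. Let $A(h)$ be the span of the monomials in that polygon, and put $h'=(h_\nu+\nu(a))$. Then $N(h)=A(h')/aA(h)$ is a finite dimensional subspace of $N$. It maps into the lattice $U(h)$ formed by the images of the spaces $\{b\in A_\nu:\nu(b)\geq h'_\nu\}$.

Suppose that an ample tuple $\tilde h$ is obtained from $h$ by lowering one entry $h_\nu$ by $1$. Then $A(\tilde h)/A(h)$ is spanned by a row of, say, $r$ consecutive monomials, and $A(\tilde h')/A(h')$ by a row of $r+\ell_\nu(N)$. So $N(\tilde h)/N(h)$ is the span of the longer row modulo the multiples of a $q$-shift of $\overline a_\nu$. It maps isomorphically onto $U(\tilde h)/U(h)$, which is the quotient of $\KK[x^{\pm1}]$ by the same polynomial.

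Take an ample $h^0$ with negative entries. For $n\gg0$ one can pass from $nh^0$ to $(n+1)h^0$ by steps of this kind, because the edge lengths are linear functions of $h$. Hence $N/N(h)\cong\wh N/U(h)$ for $h=nh^0$. Thus the image of $N$ is discrete and cocompact. The kernel of $N\to\wh N$ is a finite dimensional module, so it is zero.
\end{proof}

We next identify the quotient $\wh N/N$. The argument follows Tate's computation of the annihilator of a global field in its ring of ad\`eles \cite{Ta}. We write $\Hc(\wh N,C)$ for the space of linear maps $\wh N\to C$ that kill a lattice.

\begin{proposition}\label{duality}
For a holonomic module $N$ and a $\KK$-vector space $C$ there are natural exact sequences of right, respectively left, $A$-modules
\begin{gather}
0\to N\to\wh N\to\Hom_\KK(N^\vee,\KK)\to0,\label{seq1}\\
0\to N^\vee\otimes_\KK C\to\Hc(\wh N,C)\to\Hom_\KK(N,C)\to0.\label{seq2}
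\end{gather}
\end{proposition}

\begin{proof}
The completion of $Q$ at $\nu$ consists of the series $f=\sum y^if_i(x)$ with $f_i\in\KK(x)$. Let $\res_\nu f$ be the sum of the residues of $f_0\,dx/x$ at the points of $\KK^*$. This vanishes on $A_\nu$. It is unchanged under conjugation by monomials, so $\res_\nu(bf)=\res_\nu(fb)$ for $b\in A$.

Let $f=a^{-1}b\in Q$. Each vertex of $\Delta(a)$ gives an expansion of $a^{-1}$ as a geometric series, and hence a constant term for $f$. Now $\res_\nu f$ is the constant term of $f_0$ expanded at $x=\infty$ minus its constant term at $x=0$. These are the constant terms of $f$ at the last and first vertices of the edge of $\Delta(a)$ belonging to $\nu$. Therefore $\sum_\nu\res_\nu f=0$.

For $\theta\in N^\vee=\Hom_A(N,Q/A)$ and $n\otimes b\in\wh N_\nu$, put $\langle\theta,n\otimes b\rangle=\res_\nu(\theta(n)b)$. Summing over $\nu$ gives a pairing of $N^\vee$ with $\wh N$. It is continuous, vanishes on $N$, and satisfies $\langle b\theta,\xi\rangle=\langle\theta,\xi b\rangle$ for $b\in A$. This defines \eqref{seq1} and \eqref{seq2} as complexes. Their terms are exact functors of $N$, and every holonomic module is a quotient of a finite direct sum of modules $A/aA$. By dimension shifting, it suffices to prove exactness when $N=A/aA$.

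In that case $N^\vee=A/Aa$, and the pairing extends to
\[A_\nu/A_\nu a\times A_\nu/aA_\nu\longrightarrow\KK,\qquad(u,v)\longmapsto\res_\nu(ua^{-1}v).\]
This is zero if $\nu(u)+\nu(v)>\nu(a)$. When equality holds, it induces the usual perfect residue pairing between the corresponding layers. Thus $\wh{N^\vee}$ is the continuous dual of $\wh N$.

The annihilator $N^\perp$ of $N$ in this dual is discrete, because $N$ is cocompact. It contains $N^\vee$, which is cocompact by the left-hand version of Lemma~\ref{discrete}. So $N^\perp/N^\vee$ is a finite dimensional module, and $N^\perp=N^\vee$. Finally, $N$ has a complement in $\wh N$ that contains a lattice with finite codimension. This complement is linearly compact with continuous dual $N^\perp$, which gives both exact sequences.
\end{proof}

\begin{definition}\label{ls}
An extension of holonomic modules is \emph{locally split} if it splits after tensoring with each $A_\nu$. The locally split classes form a subspace $\Els(N,N')$ of $\Ext^1_A(N,N')$.
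\end{definition}

\begin{proposition}\label{count}
Let $N$ and $N'$ be holonomic, with $\Hom_A(N,N')=0=\Hom_A(N',N)$. Then
\[\dim\Els(N,N')=\Delta(N)\cdot\Delta(N')-\sum_{\nu,z,j}m_{\nu,z,j}(N)\,m_{\nu,z,j}(N').\]
\end{proposition}

\begin{proof}
We first show that all holonomic modules satisfy
\begin{equation}\label{index}
\dim\Ext^1_A(N,N')-\dim\Hom_A(N,N')=\Delta(N)\cdot\Delta(N').
\end{equation}
Suppose that $N=A/aA$ and $N'=A/bA$. The two spaces are then the cokernel and kernel of right multiplication by $a$ on $N'$. Let $U,U'\subset\wh{N'}$ be the lattices of series $\sum v_iy_\nu^i$, with $v_i\in V_\nu(N')$, in which $i\geq-n$ and $i\geq-n+\nu(a)$ respectively. Then $Ua\subseteq U'$.

On the $i$th layer, $a$ acts through $\overline a_\nu(q^{i+\nu(a)}x)$. For $i\ll0$ the zeros of this polynomial miss the spectrum of $x$ on $V_\nu(N')$; compare \cite[Lemma~8.6]{RSS}. So for $n\gg0$ the map $\wh{N'}/U\to\wh{N'}/U'$ is bijective. For such $n$ we also have $N'+U=N'+U'=\wh{N'}$. The left side of \eqref{index} is therefore
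\[\dim(N'\cap U')-\dim(N'\cap U)=-\sum_\nu\nu(a)\ell_\nu(N'),\]
as required by \eqref{mixed}. Since $A$ is hereditary and Hom spaces between holonomic modules are finite dimensional, finiteness of $\Ext^1$ passes to subquotients. The general case of \eqref{index} now follows from \eqref{K0}.

Return to the modules in the statement. By \eqref{seq1} and \eqref{tor}, the cokernel of $\Ext^1_A(N,N')\to\Ext^1_A(N,\wh{N'})$ is dual to $\Tor_1^A(N,N'^\vee)=\Hom_A(N',N)=0$. By flatness and Lemma~\ref{local}(1),
\[\Ext^1_A(N,\wh{N'}_\nu)=\Ext^1_{A_\nu}(\wh N_\nu,\wh{N'}_\nu)=\Ext^1_{\KK[x^{\pm1}]}(V_\nu(N),V_\nu(N')).\]
The last space has dimension $\sum_{z,j}m_{\nu,z,j}(N)m_{\nu,z,j}(N')$, and the result follows from \eqref{index}.
\end{proof}

\section{Changing the quantum torus}\label{MODELS}

Local splitting has been defined using the subring $A_0$ of $D$. In this section we show that, for modules that vary with the parameters in $\KK$, it depends only on $D$.

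\begin{definition}\label{moving}
Let $\sD=D\otimes_\kk\KK$. A \emph{model} is a subring $A'=A_0'\otimes_\kk\KK$ of $\sD$, where $A_0'=\psi(A_0)$ for some $\psi\in\Aut_\kk(D)$. Thus $\sD$ is the Ore localisation of $A'$ at $A_0'\smallsetminus\{0\}$. An $A'$-module is \emph{constant} if it is torsion for this Ore set. A holonomic $A'$-module is \emph{moving} if it has no constant composition factor. A $\sD$-module is \emph{$A'$-pure} if it is the localisation of a moving $A'$-module.
\end{definition}

Simple $A_0$-modules are absolutely simple, so the simple constant modules are exactly the modules $C_0\otimes_\kk\KK$ with $C_0$ a simple $A_0$-module. In particular, the exponents of a constant holonomic module lie in $\kk^*/q^\ZZ$. We call such exponents \emph{constant}. Also, $N^\vee$ is moving whenever $N$ is.

A moving module $N$ embeds in its localisation $N\sD$, with constant quotient. It is contained in every $A$-submodule $N''$ that generates $N\sD$ over $\sD$, because $N/(N\cap N'')$ is constant. For the same reason, localisation is fully faithful on moving modules. So for moving $N_1,N_2$ it identifies $\Ext^1_A(N_1,N_2)$ with the space of classes in $\Ext^1_\sD(N_1\sD,N_2\sD)$ whose middle term is $A$-pure. A simple torsion $\sD$-module contains a simple $A'$-submodule, and hence is $A'$-pure, for every model $A'$.

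To compare two models we use a bimodule that plays the role of the graph of $\psi$. The ring $\sE_0=A_0^{op}\otimes_\kk A_0'$ is a quantum torus of rank $4$. It is Auslander regular and Cohen--Macaulay of Gelfand--Kirillov dimension $4$ \cite{GL,ASZ}. Its global dimension is the largest rank of a group of commuting monomials \cite{MP,Br}, which is $2$. Consequently, if $M_0$ is a finitely generated $\sE_0$-module of Gelfand--Kirillov dimension at most $2$, then $\Ext^i_{\sE_0}(M_0,\sE_0)=0$ for $i\neq2$. Moreover, $M_0\mapsto M_0^\dagger=\Ext^2_{\sE_0}(M_0,\sE_0)$ is an exact duality between such right and left modules, so they have finite length.

\begin{lemma}\label{graph}
Let $A'$ be a model. There is a nonzero $(A_0,A_0')$-bimodule $M_0\subseteq D$ such that $M=M_0\otimes_\kk\KK$ and $\sE=\sE_0\otimes_\kk\KK$ satisfy
\[\Ext^1_\sE(M,N^\vee\otimes_\KK C)=0\]
for every moving $A$-module $N$ and every constant $A'$-module $C$.
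\end{lemma}

\begin{proof}
Let $F$ be the $\kk$-span of $1,x^{\pm1},y^{\pm1}$, and put $F'=\psi(F)$. Then $\bigoplus_{m,n}F^mF'^n$ is a cyclic module over an algebra generated by finitely many skew-commuting elements of bidegrees $(1,0)$ and $(0,1)$. So $\dim F^mF'^n$ agrees with a polynomial $P(m,n)$ for $m,n\gg0$.

For fixed $n$ there are $d\in A_0$ and $c\geq0$ with $F'^n\subseteq F^cd^{-1}$. Hence $\dim F^m\leq\dim F^mF'^n\leq\dim F^{m+c}$, and $P(m,n)=2m^2+O(m)$. By symmetry, $P-2m^2-2n^2$ has degree at most one in each variable. Thus the bimodule $A_0A_0'$ has Gelfand--Kirillov dimension $2$. Let $M_0$ be a simple sub-bimodule of it.

The $(A_0',A_0)$-bimodule $M_0^\dagger$ is simple, so it is either torsion or torsion-free over $A_0'$. If it were torsion, then the nonzero perfect $(A_0^{op}\otimes D)$-module $M_0\otimes_{A_0'}D=D$ would have zero derived dual, which is impossible. Thus $M^\dagger=M_0^\dagger\otimes\KK$ is flat over $A'$. Using \eqref{tor}, we get
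\[\Ext^1_\sE(M,N^\vee\otimes C)=H_1\bigl(C\otimes^L_{A'}M^\dagger\otimes^L_AN^\vee\bigr)=\Hom_A(N,C\otimes_{A'}M^\dagger).\]
By flatness and passage to direct limits, we may assume that $C$ is simple. Then $C\otimes_{A'}M^\dagger=X_0\otimes_\kk\KK$ for some $A_0$-module $X_0$. The torsion submodule of $X_0\otimes\KK$ is extended from that of $X_0$, so it is constant. It therefore receives no nonzero map from $N$.
\end{proof}

\begin{proposition}\label{transport}
Let $0\to N_2\to N\to N_1\to0$ be a locally split extension of simple moving $A$-modules. Then $N\sD$ is $A'$-pure for every model $A'$.
\end{proposition}

\begin{proof}
Take $M$ from Lemma~\ref{graph}. It is flat over $A$, and $\sD/M$ is constant on both sides. By the left-hand version of \eqref{tor}, $\Tor_1^A(N,\sD/M)=\Hom_A(N^\vee,\sD/M)=0$. So $N\otimes_AM$ is the $A'$-submodule $NM$ of $N\sD$. The same holds for $N_1$ and $N_2$, and
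\[0\to N_2M\to NM\to N_1M\to0\]
is exact. Let $N_i'$ be the simple $A'$-submodule of $N_i\sD$. Then $N_i'\subseteq N_iM$, and $C=N_2M/N_2'$ is constant.

The projection $\theta:N_2M\to C$ corresponds to a bimodule map $M\to\Hom_\KK(N_2,C)$. By \eqref{seq2} and Lemma~\ref{graph}, this lifts to a map $M\to\Hc(\wh N_2,C)$. Local splitting provides a continuous $A$-linear retraction $\wh N\to\wh N_2$. Composing with it and restricting to $N$ gives a bimodule map $M\to\Hom_\KK(N,C)$. In other words, $\theta$ extends to $NM$.

The kernel of this extension of $\theta$ maps onto $N_1M$ with kernel $N_2'$. Inside it, the inverse image of $N_1'$ is a moving $A'$-module whose localisation is $N\sD$.
\end{proof}

For the converse, a few explicit models are enough.

\begin{lemma}\label{mutation}
Fix a ray $\nu$, an element $z\in\kk^*$ and an integer $j\geq1$. Put $s=x+z$, and let $A'$ be the model generated by $x$, $y'=ys^{-j}$ and their inverses. Let $N$ and $N'$ be moving modules over $A$ and $A'$ with the same localisation $X$. Then
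\[\dim V_{\nu,z}(N')=\dim\bigl(V_{\nu,z}(N)s^j\bigr),\]
where the left side is computed using $x$ and $y'$.
\end{lemma}

\begin{proof}
The rings $A$ and $A'$ have the same localisation at $\kk[x]\smallsetminus\{0\}$. The corresponding localisation of $N'$ is therefore an $A$-submodule of $X$, and so contains $N$. After clearing denominators we find a finitely generated $\KK[x^{\pm1}]$-module $W_0\subseteq N\cap N'$ with $W_0\sD=X$. Then $N=W_0A$ and $N'=W_0A'$.

For $n\gg0$ consider the submodules
\[P_+=\sum_{i\geq n}(W_0y^i)_s\qquad\text{and}\qquad P_-=\sum_{i\leq-n}(W_0y^i)_s\]
of $X_s$. By Lemma~\ref{local}(2), $V_{\nu,z}(N)\cong N_s/P_+$. Put $f=\prod_{|i|<n}(q^ix+z)$. As $N$ is moving, $N=W_0fA$. Also $fy^i\in y^i\kk[x]s$ for $|i|<n$. Hence $N_s=P_-+P_++N_ss$, and since $s$ is nilpotent on $N_s/P_+$ we get $N_s=P_-+P_+$. Thus
\[V_{\nu,z}(N)\cong P_-/(P_-\cap P_+).\]

We have $y'^{\,i}=y^if_i(x)$, where $f_i$ has order $-j$ at $s$ if $i>0$ and order $0$ if $i\leq0$. So the same argument gives $V_{\nu,z}(N')\cong P_-/(P_-\cap P_+s^{-j})$. This is the quotient of $V_{\nu,z}(N)$ by the kernel of $s^j$.
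\end{proof}

\begin{theorem}\label{intrinsic}
Let $N_1$ and $N_2$ be simple moving $A$-modules with no nonconstant exponent in common. Then $\Els(N_1,N_2)$ is the space of classes in $\Ext^1_\sD(N_1\sD,N_2\sD)$ whose middle term is $A'$-pure for every model $A'$.
\end{theorem}

\begin{proof}
One inclusion is Proposition~\ref{transport}. Conversely, suppose that a class is pure for every model. It then comes from an extension $N$ of $N_1$ by $N_2$. By Lemma~\ref{local}(1) it is enough to split each sequence
\[0\to V_{\nu,z}(N_2)\to V_{\nu,z}(N)\to V_{\nu,z}(N_1)\to0.\]
If $z\notin\kk$ then one of the outer terms is zero. Suppose that $z\in\kk^*$. The class also comes from an extension of moving modules over each model in Lemma~\ref{mutation}. So the rank of $s^j$ is additive on this sequence for all $j$. The middle term is therefore isomorphic to the direct sum of the outer terms, and a sequence of finite dimensional modules with this property splits.
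\end{proof}

\section{An action on a lattice}\label{LATTICE}

We begin with the part of Theorem~\ref{main3} that can be read off from leading terms. For a ray $\nu$, the associated graded ring $\gr_\nu D$ is the skew Laurent ring $\kk(x_\nu)[y_\nu^{\pm1}]$.

\begin{definition}\label{tangent}
An automorphism of $D$ is \emph{tangent} if, for each ray $\nu$, it preserves the valuation $\nu$ and acts on $\gr_\nu D$ as conjugation by a homogeneous element. This depends only on its class in $\Out(D)$.
\end{definition}

\begin{lemma}\label{series}
A finite subgroup $\Gamma$ of $\Out(D)$ has a series $\Gamma_0\trianglelefteq\Gamma_1\trianglelefteq\Gamma$ such that $\Gamma/\Gamma_1$ is cyclic, $\Gamma_1/\Gamma_0$ embeds in $(\QQ/\ZZ)^4$, and $\Gamma_0$ consists of tangent classes.
\end{lemma}

\begin{proof}
Every nonzero homomorphism $\omega:\ZZ^2\to\mathbb R$ defines a monomial valuation on $D$. Let $\psi\in\Aut_\kk(D)$. The leading terms of $\psi(x)$ and $\psi(y)$ are $q$-commuting units of $\gr_\omega D$. As $A_0$ is simple, the monomials in them are linearly independent. Hence $\omega\circ\psi$ is again a monomial valuation.

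There is a finite rational fan such that, on each of its open sectors, these leading terms are fixed scalar multiples of monomials. Since they $q$-commute, their exponent matrix lies in $SL_2(\ZZ)$. Also $\omega\circ\psi$ depends continuously on $\omega$. So $\Out(D)$ acts on the circle of directions by orientation-preserving homeomorphisms. The image of $\Gamma$ is therefore cyclic; let $\Gamma_1$ be the kernel.

If $\psi$ represents an element of $\Gamma_1$, then all the exponent matrices are trivial. So $\psi$ preserves every $\omega$. For $\omega$ of irrational slope it multiplies leading monomials by a character $\ZZ^2\to\kk^*$. Let $\lambda_\omega(\psi)\in(\kk^*/q^\ZZ)^2$ be the class of this character. It is trivial when $\psi$ is inner. Fix one such $\omega$, and let $\Gamma_0$ be the kernel of $\lambda_\omega$ on $\Gamma_1$. The torsion subgroup of $\kk^*/q^\ZZ$ is isomorphic to $(\QQ/\ZZ)^2$, so $\Gamma_1/\Gamma_0$ has the required form.

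Let $\psi$ represent an element of $\Gamma_0$, and let $\nu$ be a ray. On $\gr_\nu D$ the relation $yx=qxy$ forces $\psi$ to act by $x\mapsto\mu x$ and $y\mapsto yf(x)$, with $\mu\in\kk^*$. The values of $\lambda(\psi)$ on the two sides of $\nu$ are $(\mu,f(0))$ and $(\mu,f(\infty))$. Suppose that one of them is trivial. After composing with conjugation by a power of $y$, we may assume that $\mu=1$.

Some power $\psi^n$ is inner, so $f^n=g(q^{-1}x)/g(x)$ for some $g\in\kk(x)$. Thus the divisor of $f$ has degree zero on each $q$-orbit, and $f=c\,h(q^{-1}x)/h(x)$ with $c\in\kk^*$ and $h\in\kk(x)$. Both $f(0)$ and $f(\infty)$ are congruent to $c$ modulo $q^\ZZ$. So $c\in q^\ZZ$, the action on $\gr_\nu D$ is a conjugation, and $\lambda(\psi)$ is trivial on both sides of $\nu$. Moving round the circle, we conclude that $\psi$ is tangent.
\end{proof}

\begin{notation}\label{lattice}
Let $\sT$ be the group of finitely supported integer families $\Delta=(\ell_\nu)$ with $\sum\ell_\nu\nu=0$. It is the direct limit of the Picard groups of smooth projective toric surfaces, $\ell_\nu$ being the intersection number with the boundary curve of $\nu$. Its intersection form extends \eqref{mixed}. Define the orthogonal direct sum
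\[\Lambda=\sT\oplus\bigoplus_{\nu,z,j}\ZZ e_{\nu,z,j},\qquad e_{\nu,z,j}^2=-1,\]
where $\nu$ runs over the rays, $z\in\kk^*/q^\ZZ$ and $j\geq1$. For $\beta=\Delta-\sum m_{\nu,z,j}e_{\nu,z,j}$ put
\[d_\nu(\beta)=\ell_\nu-\sum_{z,j}m_{\nu,z,j},\qquad\kappa(\beta)=\sum_\nu d_\nu(\beta),\qquad\pi(\beta)=\prod_{\nu,z,j}z^{m_{\nu,z,j}}\in\kk^*/q^\ZZ.\]
We call $\beta$ \emph{null} if $\pi(\beta)=1$ and $d_\nu(\beta)=0$ for all $\nu$.

Iterated toric blowups of $\PP^2$ are cofinal among toric surfaces. So $\Lambda$ has an orthogonal basis consisting of the class $e_0$ of the standard triangle and classes $e_\iota$, for $\iota\in I$. The latter are the toric exceptional classes and the $e_{\nu,z,j}$. We have
\[e_0^2=1,\qquad\kappa(e_0)=3,\qquad e_\iota^2=-1,\qquad\kappa(e_\iota)=1.\]
\end{notation}

\begin{definition}\label{curve}
A \emph{curve} is a simple $A$-module $N$ with at least one nonconstant exponent. Its \emph{class} is
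\[c(N)=\Delta(N)-\sum m_{\nu,z,j}(N)\,e_{\nu,z,j}\in\Lambda,\]
where the sum involves only the constant exponents.
\end{definition}

Curves are moving. Note that $d_\nu(c(N))$ is the number of nonconstant exponents of $N$ at $\nu$, counted with multiplicity. By \eqref{abel}, $\pi(c(N))^{-1}$ is the product of all the nonconstant exponents.

\begin{lemma}\label{span}
The classes of curves span $\Lambda$, and $e_0$ is one of them.
\end{lemma}

\begin{proof}
Take a two-dimensional lattice polygon $\Delta$, a ray $\nu$, an integer $j$ with $0\leq j\leq\ell_\nu$, and $z\in\kk^*$. The zeros of the leading coefficients of an element $a$ with polygon $\Delta$ can be prescribed, subject only to one condition on their product. Choose $a$ so that $\overline a_\nu$ is divisible by $(x+z)^j$, and so that all but one of the remaining zeros, over all the edges, are algebraically independent over $\kk$.

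By \eqref{abel}, a composition factor of $A/aA$ has either all or none of the nonconstant exponents. A factor with none would have exponents only at $\nu$. By \eqref{abel} it would then have no exponents at all, contradicting \eqref{seq1}. So $A/aA$ is a curve. By Lemma~\ref{local}(2), $V_{\nu,z}(A/aA)$ is a single Jordan block of size $j$. Thus $c(A/aA)=\Delta-e_{\nu,z,1}-\dots-e_{\nu,z,j}$, and these classes span $\Lambda$.
\end{proof}

The group $\Out(D)$ permutes the isomorphism classes of simple torsion $\sD$-modules, by the rule $\sD/J\mapsto\sD/\psi(J)$. It therefore permutes those of simple moving $A$-modules, and we write this action as $N\mapsto\psi N$.

\begin{proposition}\label{action}
The tangent classes permute the curves. They act faithfully on $\Lambda$ by isometries, in such a way that $\psi\,c(N)=c(\psi N)$. This action preserves $\pi$ and every $d_\nu$.
\end{proposition}

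\begin{proof}
Let $\psi$ be tangent. For $z\notin\kk$, the function $\dim V_{\nu,z}$ vanishes on constant modules. It therefore defines an additive function on finitely generated torsion $\sD$-modules. Its value on $\sD/f\sD$ is the number of zeros in $-zq^\ZZ$ of the leading coefficient of $f$. Applying $\psi$ changes that coefficient only by a $q$-shift and a factor in $\kk(x)$. So, by \eqref{K0}, $N$ and $\psi N$ have the same nonconstant exponents, with the same multiplicities. In particular $\psi$ permutes the curves, and $d_\nu$ and $\pi$ agree on $c(N)$ and $c(\psi N)$.

We claim that $c(\psi N)\cdot c(\psi N')=c(N)\cdot c(N')$ for all curves $N,N'$. The group $\Aut(\KK/\kk)$ also permutes the curves, commuting with $\psi$ and preserving classes. As $\KK$ has infinite transcendence degree, we may use it to arrange that $N$ and $N'$ have no nonconstant exponent in common. Then $c(N)\cdot c(N')=\dim\Els(N,N')$ by Proposition~\ref{count}, and likewise for $\psi N$ and $\psi N'$. Since $\psi$ permutes the models, the claim follows from Theorem~\ref{intrinsic}. The form on $\Lambda$ is nondegenerate, so by Lemma~\ref{span} the rule $c(N)\mapsto c(\psi N)$ extends uniquely to an isometry.

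Finally, suppose that this isometry is trivial. Take $z\in\KK\smallsetminus\kk$ and $N=A/(x+z)A$. This is a curve with exactly two exponents, both nonconstant, and $\Delta(N)^2=0$. The curve $\psi N$ has the same polygon and exponents. If $\psi N\not\cong N$, then Proposition~\ref{count} would give $\dim\Els(N,\psi N)=-2$. Hence
\[\sD/(\psi(x)+z)\sD\cong\sD/(x+z)\sD.\]

Hom commutes with extension of scalars, so there is a nonzero map between the corresponding modules over $D\otimes_\kk\kk(z)$. These modules are copies of $D$ on which $z$ acts as left multiplication by $-\psi(x)$ and $-x$ respectively. Thus $\psi(x)$ is conjugate to $x$ in $D$, and we may assume that $\psi(x)=x$. Then $y^{-1}\psi(y)$ commutes with $x$, and expansion in powers of $y$ shows that it lies in $\kk(x)$. So $\psi$ restricts to a graded automorphism of $\kk(x)[y^{\pm1}]$. Being tangent, it is inner.
\end{proof}

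\section{Effective classes}\label{EFFECTIVE}

On a rational surface, Riemann--Roch forces certain classes to be effective, and these meet every moving curve nonnegatively. We now prove the corresponding statement for $\Lambda$.

\begin{proposition}\label{effective}
Let $\beta=\Delta-\sum m_{\nu,z,j}e_{\nu,z,j}\in\Lambda$ satisfy $\beta\cdot e_0\geq0$. Assume that either
\begin{enumerate}
\item[(a)] $\beta^2+\kappa(\beta)\geq0$; or
\item[(b)] $\beta$ is null, $\beta^2=-2$ and all $m_{\nu,z,j}\geq0$.
\end{enumerate}
Then $\beta\cdot c(N)\geq0$ for every curve $N$.
\end{proposition}

\begin{proof}
Choose a smooth projective toric surface $Y$ that dominates $\PP^2$ and whose fan contains all rays occurring in $\beta$ or $N$. Write $\Delta=-\sum h_\nu Y_\nu$, where the $Y_\nu$ are the boundary curves. Let $A_0(h)$ be the $\kk$-span of the monomials on which $\nu\geq h_\nu$ for all rays of the fan. Its dimension is $h^0(Y,\Delta)$. Since $\Delta\cdot e_0\geq0$ we have $h^2(Y,\Delta)=0$, so
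\begin{equation}\label{RR}
\dim A_0(h)\geq1+\tfrac12\bigl(\Delta^2+\kappa(\Delta)\bigr).
\end{equation}

Fix a representative $z\in\kk^*$ of each class. For each index $\iota=(\nu,z,j)$ with $m_\iota>0$, choose an interval $J_\iota=\{n_\iota,\dots,n_\iota+m_\iota-1\}$ of integers. We require the intervals belonging to the same pair $(\nu,z)$ to be disjoint. Write $a\in A_0(h)$ as $a=y_\nu^{h_\nu}\sum_{i\geq0}y_\nu^ia_{\nu,i}(x_\nu)$, and impose the conditions
\begin{equation}\label{triangle}
a_{\nu,i}(-q^{-n}z)=0\qquad\text{whenever }i\geq0\text{ and }n,\,n+i\in J_\iota.
\end{equation}
Each $\iota$ contributes $m_\iota(m_\iota+1)/2$ linear conditions.

\medskip
\textbf{Claim 1:} For a suitable choice of intervals, \eqref{triangle} has a solution $a\neq0$.

By \eqref{RR}, the number of unknowns minus the number of conditions is at least $1+\frac12(\beta^2+\kappa(\beta))$. This settles case (a). In case (b) that quantity is zero, so it is enough to make the conditions linearly dependent.

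In case (b) we have $\ell_\nu=\sum_{z,j}m_{\nu,z,j}\geq0$, so $\Delta$ is a polygon. The polynomial $a_{\nu,0}$ is supported on an edge of length $\ell_\nu$, and the conditions with $i=0$ prescribe $\ell_\nu$ distinct zeros for it. When $\ell_\nu>0$, a nontrivial linear combination of these conditions says that the coefficient of $a$ at the first vertex of the edge is $\rho_\nu$ times the coefficient at the last vertex. Here $\rho_\nu$ is the product of the relevant numbers $q^{-n}z$, times a power of $q$ that is independent of the intervals. If $\prod\rho_\nu=1$ then these combinations are linearly dependent.

As $\pi(\beta)=1$, the equation $\prod\rho_\nu=1$ has the form $\sum m_\iota n_\iota=r$ for a fixed integer $r$. A common divisor of the $m_\iota$ divides all the $\ell_\nu$, and hence divides $\beta$. Since $\beta^2=-2$, the $m_\iota$ are coprime and the equation has integer solutions. These form a coset of a lattice on which no difference $n_\iota-n_{\iota'}$ vanishes identically, because the $m_\iota$ involved are positive. So there is a solution for which the intervals are disjoint. This proves the claim.

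\medskip
Fix such an $a$. Put $P=A/aA$ and $t_\nu=\nu(a)-h_\nu\geq0$.

\medskip
\textbf{Claim 2:} For every ray $\nu$ of the fan, every $z$ and every $k\geq1$,
\[\sum_{j\leq k}m_{\nu,z,j}(P)\geq\sum_{j\leq k}(m_{\nu,z,j}-t_\nu).\]

We have $P\cong A/bA$, where $b=\sum_{i\geq0}y^ib_i(x)$ and $b_i=a_{\nu,i+t_\nu}$. Let $W$ be the image of $A^+$ in $A/bA$. Since $by^n=\sum_iy^{n+i}b_i(q^{-n}x)$, the $\KK[x^{\pm1}]$-module $Wy^u/Wy^v$ is the cokernel of the triangular matrix
\[\bigl(b_{n'-n}(q^{-n}x)\bigr)_{u\leq n\leq n'<v}.\]
Suppose that $\iota=(\nu,z,j)$ has $m_\iota>t_\nu$, and take $u=n_\iota$ and $v=n_\iota+m_\iota-t_\nu$. By \eqref{triangle} the matrix is divisible by $s=x+z$. So $Wy^u/Wy^v$ has a quotient of dimension $m_\iota-t_\nu$ that is killed by $s$. As the intervals are disjoint, Lemma~\ref{local}(2) shows that these quotients are distinct factors in a single filtration of $V=V_{\nu,z}(P)$.

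For any submodule $V'\subseteq V$ with quotient $V''$, and any $i,i'\geq0$, we have $\dim Vs^{i+i'}\leq\dim V's^i+\dim V''s^{i'}$. Equivalently,
\[\dim V/Vs^{i+i'}\geq\dim V'/V's^i+\dim V''/V''s^{i'}.\]
Apply this along the filtration, with exponent $1$ on the factors just found for $j\leq k$ and exponent $0$ on the others. Since $\dim V/Vs^k=\sum_{j\leq k}m_{\nu,z,j}(P)$, the claim follows.

\medskip
We can now finish the proof. The module $P$ is constant, so there are no nonzero maps between $P$ and $N$. By Proposition~\ref{count}, $\Delta(a)\cdot\Delta(N)\geq\sum m_{\nu,z,j}(P)m_{\nu,z,j}(N)$. Also
\[\Delta\cdot\Delta(N)=\Delta(a)\cdot\Delta(N)+\sum_\nu t_\nu\ell_\nu(N)\qquad\text{and}\qquad\ell_\nu(N)\geq\sum_{z,j}m_{\nu,z,j}(N),\]
where $z$ runs over the constant classes. Therefore
\[\beta\cdot c(N)\geq\sum_{\nu,z}\sum_j\bigl(m_{\nu,z,j}(P)+t_\nu-m_{\nu,z,j}\bigr)\,m_{\nu,z,j}(N).\]
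The numbers $m_{\nu,z,j}(N)$ decrease to zero as $j$ grows. So each inner sum is nonnegative, by Claim~2 and summation by parts.
\end{proof}

\section{Finite groups of outer automorphisms}\label{FINITE}

We first recall some standard facts about Weyl groups; see \cite[Section~7.5]{Do} and \cite[Chapter~V, \S4]{Bo}. Choose $n\geq4$ of the classes $e_\iota$ and label them $e_1,\dots,e_n$. Together with $e_0$ they span a unimodular lattice $\Lambda_n$. The \emph{simple roots} are
\[\alpha_0=e_0-e_1-e_2-e_3\qquad\text{and}\qquad\alpha_i=e_i-e_{i+1}\quad(1\leq i<n).\]
The reflections $v\mapsto v+(v\cdot\alpha_i)\alpha_i$ generate a Coxeter group $\mathbf W_n$, whose diagram is a tree with at most one branch point. This group preserves $\kappa$ and each component of the cone $v^2>0$. Every finite subgroup of $\mathbf W_n$ is conjugate into a finite standard parabolic subgroup.

A \emph{root} is an image of a simple root under some $\mathbf W_n$. It is a nonnegative or a nonpositive combination of simple roots. Since $e_n\cdot\alpha_i\geq0$ for all $i$, a root $\alpha$ with $\alpha\cdot e_0>0$ has $\alpha\cdot e_n\geq0$, and by symmetry $\alpha\cdot e_i\geq0$ for all $i$. For the same reason $we_n-e_n$ is a nonnegative combination of simple roots for all $w\in\mathbf W_n$, and so $we_n\cdot e_0\geq0$.

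\begin{lemma}\label{nullroot}
Let $g\in\Out(D)$ be tangent, and let $\alpha$ be a null root. Then $\alpha+g\alpha+\dots+g^{r-1}\alpha\neq0$ for all $r\geq1$. If $g$ has finite order, then $(g-1)\Lambda$ contains no root.
\end{lemma}

\begin{proof}
We claim that, after possibly changing the sign of $\alpha$, we have $\alpha\cdot c(N)\geq0$ for all curves $N$. If $\alpha\cdot e_0\neq0$, this is Proposition~\ref{effective}(b).

Otherwise $\alpha=e_\iota-e_{\iota'}$. On a toric exceptional class, exactly one $d_\nu$ is negative, and this $\nu$ determines the class. On $e_{\nu,z,j}$ the function $d_\nu$ is $1$ and the others vanish. As $\alpha$ is null, it follows that $\alpha=e_{\nu,z,j}-e_{\nu,z,j'}$ for a single pair $(\nu,z)$. The claim now holds because $m_{\nu,z,j}(N)$ is a decreasing function of $j$.

If the sum in the statement were zero, then $\sum_i\alpha\cdot c(g^{-i}N)=0$ for every curve $N$. Each term would vanish, and so $\alpha=0$ by Lemma~\ref{span}. This proves the first assertion. For the second, Proposition~\ref{action} shows that every element of $(g-1)\Lambda$ is null, and such an element is killed by $1+g+\dots+g^{r-1}$ when $g^r=1$.
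\end{proof}

\begin{lemma}\label{weyl}
Let $\Gamma_0$ be a finite group of tangent classes. Then $\Gamma_0$ preserves some $\Lambda_n$ and acts on it faithfully, as a subgroup of $\mathbf W_n$.
\end{lemma}

\begin{proof}
Choose $\Lambda_n$ to contain the orbit of $e_0$, and let $g\in\Gamma_0$. If $e_\iota\notin\Lambda_n$, then $ge_\iota$ is orthogonal to $e_0$, has square $-1$ and satisfies $\kappa(ge_\iota)=1$. So $ge_\iota=e_{\iota'}$ for some $\iota'$, and $\iota'=\iota$ by Lemma~\ref{nullroot}. Thus $g$ fixes $\Lambda_n^\perp$ pointwise. It therefore preserves $\Lambda_n$, and the action there is faithful by Proposition~\ref{action}.

The rest is Noether's classical argument. The class $ge_0$ is the class of a curve. By Proposition~\ref{effective}(a) it meets $e_0$, and every element of $\mathbf W_ne_n$, nonnegatively. Hence, for each $w\in\mathbf W_n$, we have $wge_0=de_0-\sum m_ie_i$ with $d\geq1$ and all $m_i\geq0$. Moreover
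\[\sum m_i^2=d^2-1\qquad\text{and}\qquad\sum m_i=3(d-1).\]
Choose $w$ to minimise $d$, with $m_1\geq m_2\geq\cdots$. Then $m_1\leq d-1$, so
\[(d-1)(d+1-3m_3)=\sum m_i(m_i-m_3)\leq(d-1)(m_1+m_2-2m_3).\]
If $d>1$ this gives $m_1+m_2+m_3>d$, and reflection in $\alpha_0$ lowers $d$. Therefore $wge_0=e_0$. As $wg$ also preserves $\kappa$, it permutes $e_1,\dots,e_n$, and so lies in $\mathbf W_n$.
\end{proof}

\begin{theorem}\label{tangent-thm}
A finite group $\Gamma_0$ of tangent classes embeds in the Weyl group of type $\mathsf E_8$, and its order has no prime factor greater than $5$.
\end{theorem}

\begin{proof}
By Lemma~\ref{weyl}, $\Gamma_0$ is contained in a finite Weyl group $\mathbf W_\Pi$, where $\Pi$ is the image of a set of simple roots under an element of $\mathbf W_n$. The components of $\Pi$ have type $\mathsf A$, $\mathsf D$ or $\mathsf E$, and at most one of them is not of type $\mathsf A$.

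The simple roots and $e_n$ form a basis of the unimodular lattice $\Lambda_n$. So for every weight $\epsilon\in\QQ\Pi$ there is $v\in\Lambda_n$ such that $v-\epsilon$ is orthogonal to $\Pi$. Consequently
\begin{equation}\label{weights}
g\epsilon-\epsilon=gv-v\in(g-1)\Lambda\qquad\text{for all }g\in\Gamma_0.
\end{equation}

A component of type $\mathsf A$ has roots $\epsilon_i-\epsilon_j$, where the weights $\epsilon_i$ are permuted by $\mathbf W_\Pi$. By \eqref{weights} and Lemma~\ref{nullroot}, $\Gamma_0$ fixes each $\epsilon_i$. So $\Gamma_0$ acts trivially on all such components. Thus either $\Gamma_0$ is trivial or it acts faithfully on the one remaining component.

Suppose that this component has type $\mathsf D$, with roots $\pm\epsilon_i\pm\epsilon_j$. The same argument shows that each $g\in\Gamma_0$ acts by sign changes. Assume that $g$ negates $\epsilon_1,\dots,\epsilon_5$. By \eqref{weights} the classes $2\epsilon_1,\dots,2\epsilon_5$ are null. So the five classes $\epsilon_i-\epsilon_1$ are killed by every $d_\nu$, and $\pi$ maps them into the $2$-torsion of $\kk^*/q^\ZZ$. That group has order $4$, so two of them have the same image. This gives a null root $\alpha=\epsilon_i-\epsilon_j$ with $\alpha+g\alpha=0$, contrary to Lemma~\ref{nullroot}.

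Hence $\Gamma_0$ is a binary linear code in which every word has weight at most $4$. A code of dimension $r$ has a word of weight at least $r$, as one sees from an echelon basis. So $\Gamma_0$ embeds in $(\ZZ/2)^4$, which is a subgroup of the Weyl group of type $\mathsf E_8$.

If the remaining component has type $\mathsf E$, the required embedding is clear. The order of the Weyl group of type $\mathsf E_8$ is $2^{14}\cdot3^5\cdot5^2\cdot7$. By Sylow's theorem, an element of order $7$ would lie in a parabolic subgroup of type $\mathsf A_6$. The argument for type $\mathsf A$ excludes this.
\end{proof}

\section{Galois groups}\label{GALOIS}

\begin{proof}[Proof of Theorem~\ref{main1}]
Let $L/D$ be Galois with finite group $G$. Write $Z(L)$ for the centre of $L$ and $C$ for the centraliser of $D$ in $L$. Conjugation embeds $C^*/Z(L)^*$ in $G$. Since $Z(L)$ is infinite, this forces $C=Z(L)$. So $\kk\subseteq Z(L)$, and no nontrivial element of $G$ is inner. The fixed field of $G$ in $Z(L)$ lies in $Z(D)=\kk$. As $\kk$ is algebraically closed, $Z(L)=\kk$.

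Let $\chi:G\to\kk^*$ be a character. Automorphisms that are distinct modulo inner automorphisms are linearly independent \cite[Section~3.3]{Co}, so $\sum_g\chi(g)^{-1}g\neq0$. Hence there is $u_\chi\in L^*$ with $g(u_\chi)=\chi(g)u_\chi$ for all $g$. This element normalises $D=L^G$, and it is unique up to a factor in $D^*$. Conjugation by $u_\chi$ therefore defines a homomorphism
\[\Hom(G,\kk^*)\longrightarrow\Out(D).\]
If $\chi$ lies in the kernel, then $u_\chi$ can be chosen in $C=\kk$, and so $\chi=1$. Thus $G/[G,G]$ is isomorphic to a subgroup $\Gamma$ of $\Out(D)$.

A finite abelian subgroup of $GL_8(\CC)$ is generated by $8$ elements. By Theorem~\ref{main3}, $\Gamma$ is generated by $1+4+8$ elements. For $p\geq7$ its Sylow $p$-subgroup meets $\Gamma_0$ trivially, and so is generated by $1+4$ elements.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{main2}]
An element of $PGL_2(\kk)$ of infinite order is conjugate either to $x\mapsto x+1$ or to $x\mapsto qx$ with $q$ not a root of unity. In the second case the answer is negative by Theorem~\ref{main1}. If $\sigma$ has finite order, its fixed field contains the ample field $\kk$, and the answer is positive by Behajaina's theorem \cite{Be}.

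There remains $\sigma(x)=x+1$. Here $xy-yx=-y$, so the division ring is the Weyl skew field $\kk(y)(x;\delta)$, where $\delta=-y\,d/dy$. Let $G$ be a finite group. By the Riemann existence theorem, there is a Galois field extension $F/\kk(y)$ with group $G$. The derivation $\delta$ extends uniquely to $F$, and so commutes with $G$. Thus $G$ acts on $L=F(x;\delta)$, fixing $x$.

A normal basis of $F/\kk(y)$ is a basis of $L$ over $\kk(y)(x;\delta)$, so $L^G=\kk(y)(x;\delta)$. Expansion in powers of $x^{-1}$ shows that $F$ is the centraliser of $y$ in $L$. Every automorphism of $L$ over $L^G$ therefore preserves $F$, and hence belongs to $G$.
\end{proof}

\begin{example}\label{kummer}
Let $m,n\geq1$ and choose $r\in\kk$ with $r^{mn}=q$. The group $\mu_m\times\mu_n$ acts diagonally on $\kk_r(u,v)$, with fixed ring $\kk_q(u^m,v^n)$. An inner automorphism multiplies leading monomials by powers of $r$, so no nontrivial element of this group is inner. It is therefore the full Galois group \cite[Section~3.3]{Co}. Thus every finite abelian group on two generators is a Galois group over $\kk_q(x,y)$.
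\end{example}

\section*{Index of notation}
{\small
\noindent
Rays, $x_\nu$, $y_\nu$, $\overline a_\nu$, $A^+$, $A_\nu$, $\wh N_\nu$, $V_{\nu,z}$ \dotfill Notation~\ref{rays}\\
Exponents, $\ell_\nu$, $m_{\nu,z,j}$ \dotfill Definition~\ref{exponents}\\
Locally split, $\Els$ \dotfill Definition~\ref{ls}\\
$\sD$, model, constant, moving, pure \dotfill Definition~\ref{moving}\\
Tangent \dotfill Definition~\ref{tangent}\\
$\Lambda$, $e_0$, $e_\iota$, $d_\nu$, $\kappa$, $\pi$, null \dotfill Notation~\ref{lattice}\\
Curve, $c(N)$ \dotfill Definition~\ref{curve}
}

\begin{thebibliography}{GHK}

\bibitem[ASZ]{ASZ} K. Ajitabh, S. P. Smith and J. J. Zhang, \emph{Injective resolutions of some regular rings}, J. Pure Appl. Algebra \textbf{140} (1999).

\bibitem[AD]{AD} J. Alev and F. Dumas, \emph{Automorphismes de certains compl\'et\'es du corps de Weyl quantique}, Collect. Math. \textbf{46} (1995).

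\bibitem[ALP]{ALP} G. Alon, F. Legrand and E. Paran, \emph{Galois groups over rational function fields over skew fields}, C. R. Math. \textbf{358} (2020), 785--790.

\bibitem[AB]{AB} D. Arinkin and A. Borodin, \emph{Moduli spaces of d-connections and difference Painlev\'e equations}, Duke Math. J. \textbf{134} (2006).

\bibitem[AC]{AC} V. A. Artamonov and P. M. Cohn, \emph{The skew field of rational functions on the quantum plane}, J. Math. Sci. \textbf{93} (1999).

\bibitem[As]{As} A. Assoun, \emph{Regular version of the inverse Galois problem for skew fields}, arXiv:2504.08090.

\bibitem[Be]{Be} A. Behajaina, \emph{Th\'eorie inverse de Galois sur les corps des fractions rationnelles tordus}, J. Pure Appl. Algebra \textbf{225} (2021); arXiv:2008.02587.

\bibitem[BDL]{BDL} A. Behajaina, B. Deschamps and F. Legrand, \emph{Probl\`emes de plongement finis sur les corps non commutatifs}, arXiv:2008.08333.

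\bibitem[BE]{BE} S. Bloch and H. Esnault, \emph{Local Fourier transforms and rigidity for $\mathcal D$-modules}, Asian J. Math. \textbf{8} (2004).

\bibitem[Bo]{Bo} N. Bourbaki, \emph{Groupes et alg\`ebres de Lie, Chapitres IV--VI}, Hermann, 1968.

\bibitem[Br]{Br} C. J. B. Brookes, \emph{Crossed products and finitely presented groups}, J. Group Theory \textbf{3} (2000).

\bibitem[Ca]{Ca} S. Cantat, \emph{Sur les groupes de transformations birationnelles des surfaces}, Ann. of Math. \textbf{174} (2011).

\bibitem[Co]{Co} P. M. Cohn, \emph{Skew Fields: Theory of General Division Rings}, Cambridge University Press, 1995.

\bibitem[DL]{DL} B. Deschamps and F. Legrand, \emph{Le probl\`eme inverse de Galois sur les corps des fractions tordus \`a ind\'etermin\'ee centrale}, J. Pure Appl. Algebra \textbf{224} (2020); arXiv:1903.11046.

\bibitem[Do]{Do} I. V. Dolgachev, \emph{Classical Algebraic Geometry: A Modern View}, Cambridge University Press, 2012.

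\bibitem[GL]{GL} K. R. Goodearl and T. H. Lenagan, \emph{Catenarity in quantum algebras}, J. Pure Appl. Algebra \textbf{111} (1996).

\bibitem[GHK]{GHK} M. Gross, P. Hacking and S. Keel, \emph{Moduli of surfaces with an anti-canonical cycle}, Compos. Math. \textbf{151} (2015).

\bibitem[Ka]{Ka} N. M. Katz, \emph{Rigid Local Systems}, Ann. of Math. Stud. 139, Princeton University Press, 1996.

\bibitem[MP]{MP} J. C. McConnell and J. J. Pettit, \emph{Crossed products and multiplicative analogues of Weyl algebras}, J. London Math. Soc. \textbf{38} (1988).

\bibitem[MR]{MR} J. C. McConnell and J. C. Robson, \emph{Noncommutative Noetherian Rings}, Grad. Stud. Math. 30, Amer. Math. Soc., 2001.

\bibitem[PS]{PS} M. van der Put and M. F. Singer, \emph{Galois Theory of Difference Equations}, Lecture Notes in Math. 1666, Springer, 1997.

\bibitem[Ra]{Ra} E. M. Rains, \emph{The birational geometry of noncommutative surfaces}, arXiv:1907.11301.

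\bibitem[RSS]{RSS} D. Rogalski, S. J. Sierra and J. T. Stafford, \emph{Classifying orders in the Sklyanin algebra}, Algebra Number Theory \textbf{9} (2015). Numbering refers to the arXiv version of August 2013.

\bibitem[Ta]{Ta} J. Tate, \emph{Fourier analysis in number fields and Hecke's zeta-functions}, in: Algebraic Number Theory (J. W. S. Cassels and A. Fr\"ohlich, eds.), Academic Press, 1967.

\bibitem[VdB]{VdB} M. Van den Bergh, \emph{Blowing up of non-commutative smooth surfaces}, Mem. Amer. Math. Soc. \textbf{154} (2001).

\end{thebibliography}

\end{document}
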